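\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{Erd\H{o}s-Ko-Rado and Hilton-Milner results\\ in arbitrary complexes of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be any set of subspaces of a vector space over $\mathbb F_q$ that is closed under taking subspaces, and suppose that its maximal elements have dimension at least $2k$. For $q\geq3$, we prove that no $t$-intersecting set of $k$-spaces of $\Delta$ is larger than the largest $t$-pencil of $\Delta$, and we determine when equality holds. The bound $2k$ cannot be lowered. This is the vector space analogue of the Holroyd-Talbot-Borg conjecture. For $q=2$, we prove it from dimension $2k+1$ on. We also obtain a sharp Hilton-Milner theorem for all such $\Delta$: relative to the largest $t$-pencil, non-trivial $t$-intersecting sets are largest when $\Delta$ is a full projective space.
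\end{abstract}

\section{Introduction}

\emph{The starting point of this article is D'haeseleer's work \cite{D} on the Hilton-Milner problem in projective and affine spaces. Two of our tools are borrowed. The first part of Lemma \ref{branch} is the standard counting step in this area, which appears in \cite{Hsieh}, \cite{CLWZ} and, with credit to notes of Ellis, in \cite{D}. Lemma \ref{peel} is the peeling procedure of Kupavskii and Zakharov \cite{KZ}, in the form given for subspaces by Ihringer and Kupavskii \cite{IK}. We include both proofs.}\\

Erd\H{o}s, Ko and Rado \cite{EKR} showed that for $n\geq 2k$, the $k$-subsets through a fixed element form a largest intersecting family of $k$-subsets of an $n$-set. Hilton and Milner \cite{HM} found the largest families without a common element. Both theorems have analogues for subspaces.

Throughout, $V(n,q)$ is the $n$-dimensional vector space over $\mathbb F_q$, and a \emph{$j$-space} is a subspace of vector dimension $j$. The \emph{Gaussian coefficient}
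\[
\qbin ab=\prod_{i=0}^{b-1}\frac{q^{a-i}-1}{q^{b-i}-1}
\]
counts the $b$-spaces in $V(a,q)$, and we put $[a]=\qbin a1$. Two subspaces \emph{$t$-meet} if their intersection has dimension at least $t$. A set of subspaces is \emph{$t$-intersecting} if any two of its elements $t$-meet, and it is \emph{non-trivial} if no $t$-space lies in all of them.

\begin{theorem}[\cite{Hsieh,FW,Tanaka}]\label{FW}
Let $1\leq t<k$ and $n\geq2k$. A $t$-intersecting set of $k$-spaces in $V(n,q)$ has at most $\qbin{n-t}{k-t}$ elements. If equality holds, then it consists of all $k$-spaces through a $t$-space, or $n=2k$ and it consists of all $k$-spaces in a $(2k-t)$-space.
\end{theorem}

The largest non-trivial sets were determined by Blokhuis \emph{et al.} \cite{Blokhuis} for $t=1$ and nearly all $n>2k$, and by D'haeseleer \cite{D} and Cao \emph{et al.} \cite{CLWZ} for general $t$ and $n$ somewhat larger than $2k+t$. After further improvements, surveyed in \cite{LLWW}, the result is now known for all $n>2k$.

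\begin{theorem}[{\cite[Theorem 1.2]{LLWW}}]\label{LLWW}
Let $t\geq1$, $k\geq t+2$ and $n\geq 2k+1$. Every non-trivial $t$-intersecting set of $k$-spaces in $V(n,q)$ of maximum size is one of the sets in Examples \ref{exH} and \ref{exA} below.
\end{theorem}

Results of this type have also been proven for particular geometries inside a projective space, such as attenuated spaces \cite{Huang} and polar spaces \cite{Metsch}, each time by using the regularity of the geometry. For sets, it is believed that no regularity is needed. Borg \cite{Borg}, extending a conjecture of Holroyd and Talbot \cite{HT}, conjectured the following. If all maximal sets of a hereditary family have size at least $2k$, then among the intersecting families of its $k$-sets, some largest one has a common element. He also formulated a $t$-intersecting version. The non-uniform counterpart is Chv\'atal's conjecture, recently proven by Chang, Liu and Liu \cite{CLL}. Kupavskii \cite{K} proved Borg's conjecture with $2k$ replaced by a constant multiple of $k\log k$. To our knowledge, the exact statement is open, and its analogue for subspaces has not been treated.

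\begin{definition}
A \emph{complex} $\Delta$ is a non-empty set of subspaces of a finite vector space $V$ over $\mathbb F_q$ that is closed under taking subspaces. We write $\Delta_k$ for the set of its $k$-spaces, and $\mu(\Delta)$ for the smallest dimension of a maximal element. A \emph{$t$-pencil} is the set of all elements of $\Delta_k$ through a fixed $t$-space. The size of the largest $t$-pencil is denoted by $d$.
\end{definition}

Our main result is the analogue of Borg's conjecture, for all $t$.

\begin{theorem}\label{mainEKR}
Let $1\leq t<k$. Let $\Delta$ be a complex with $\mu(\Delta)\geq2k$ if $q\geq3$, and $\mu(\Delta)\geq 2k+1$ if $q=2$. If $\cS\subseteq\Delta_k$ is $t$-intersecting, then
\[
|\cS|\leq d.
\]
If equality holds, then $\cS$ is a $t$-pencil, or else $\mu(\Delta)=2k$, $d=\qbin{2k-t}{k-t}$ and $\cS$ consists of all $k$-spaces in a $(2k-t)$-space.
\end{theorem}

The inequality fails for the complex of all subspaces of $V(2k-1,q)$, since $\qbin{2k-t}{k}>\qbin{2k-1-t}{k-t}$. So the hypothesis is optimal for $q\geq3$. For every $q$, the bound $2k+1$ is the exact threshold from which all extremal sets are $t$-pencils. The case $q=2$, $\mu(\Delta)=2k$ is the only one that we leave open.

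Our second result is the corresponding Hilton-Milner theorem. Here $h_1$ and $h_2$ are the sizes of Examples \ref{exH} and \ref{exA} in $V(n,q)$.

\begin{theorem}\label{mainHM}
Let $t\geq1$ and $k\geq t+2$. Suppose that $n\geq 2k+1$ and $q\geq8$, or $n\geq 2k+2$ and $q\geq4$, or $n\geq 2k+3$ and $q\geq3$, or $n\geq 2k+7$. Let $\Delta$ be a complex with $\mu(\Delta)\geq n$. If $\cS\subseteq\Delta_k$ is $t$-intersecting and non-trivial, then
\[
\frac{|\cS|}{d}\leq\frac{\max\{h_1,h_2\}}{\qbin{n-t}{k-t}}.
\]
Equality is possible only for Examples \ref{exH} and \ref{exA}, and it is attained in $V(n,q)$.
\end{theorem}

The theorems apply, for instance, to the subspaces contained in an arbitrary point set or algebraic variety. They apply to the subspaces of $V(v,q)$ that are totally isotropic for $u$ arbitrary alternating forms, where $\mu\geq v/(u+1)$. They also apply to the subspaces of $V(v,q)$ that avoid an arbitrary set of fewer than $[v-n+1]$ points, where $\mu\geq n$.

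A general complex has no symmetry and its pencils have different sizes, so the eigenvalue proof of Theorem \ref{FW} does not carry over. The known counting arguments, including peeling, lose a factor of about $(q/(q-1))^{k-t}$ in dimension $2k$. We remove this loss by singling out one $2k$-space of $\Delta$. Inside it we use Theorem \ref{FW}, and outside it the count gains a factor $q$ at every step (Lemma \ref{special}).

We will use the following well-known count.

\begin{lemma}[{\cite[Section 170]{Segre}}]\label{segre}
In $V(n,q)$, there are $q^{(k-j)(y-j)}\qbin{n-y}{k-j}$ $k$-spaces whose intersection with a given $y$-space is a given $j$-space.
\end{lemma}

Section \ref{secex} describes the two examples and bounds their size in any complex. Section \ref{secclass} contains the structural lemmas and the proof of Theorem \ref{mainHM}. Theorem \ref{mainEKR} is proven in Section \ref{secEKR}. The numerical inequalities are collected in the Appendix.

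\section{Two examples in a complex}\label{secex}

From now on, we fix an integer $n$ with $2k\leq n\leq\mu(\Delta)$, and we call the $n$-spaces of $\Delta$ \emph{blocks}. Every element of $\Delta$ of dimension at most $n$ lies in a block. We put
\[
s=k-t,\qquad r=n-2k,\qquad \lambda=\frac q{q-1},\qquad N=\qbin{n-t}{s},\qquad \rho_i=\frac1N\qbin{n-t-i}{s-i}\quad(0\leq i\leq s).
\]
Thus $d\geq N$, $\rho_s=1/N$ and $\rho_{i+1}<q^{-k-r}\rho_i$. For a subspace $J$, let $d(J)$ be the number of elements of $\Delta_k$ through $J$. Until Section \ref{secEKR}, we suppose that $s\geq2$.

We first compare $\Delta$ with $V(n,q)$. The next lemma is an exact $q$-analogue of the double count that is used for sets in \cite{K}.

\begin{lemma}\label{mono}
Let $Y$ be a $y$-space of $V$ with $t\leq y\leq k+1$. For a $j$-space $J\subseteq Y$ with $t\leq j\leq k$, put
\[
a(J)=|\{U\in\Delta_k: U\cap Y=J\}|,\qquad b_j=q^{(k-j)(y-j)}\qbin{n-y}{k-j},\qquad f(J)=\frac{a(J)}{b_j}.
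\]
Then $f(J_1)\geq f(J_2)$ whenever $J_1\subseteq J_2$.
\end{lemma}
\begin{proof}
We have $b_j>0$, since $n-y\geq k-1$. We may assume that $\dim J_1=j$ and $\dim J_2=j+1$. Let $\mathcal X$ be the set of all $X\in\Delta_{k+1}$ with $X\cap Y=J_2$.

Take $U\in\Delta_k$ with $U\cap Y=J_2$, and a block through $U$. This block has $[n-k]$ $(k+1)$-spaces through $U$. At most $[y-j-1]$ of them lie in $U+Y$, and the others belong to $\mathcal X$. Each $X\in\mathcal X$ contains $[k-j]$ $k$-spaces through $J_2$. Hence,
\[
|\mathcal X|\geq a(J_2)\,\frac{[n-k]-[y-j-1]}{[k-j]}.
\]
Each $X\in\mathcal X$ also has $q^{k-j}$ hyperplanes $U'$ that contain $J_1$ but not $J_2$. They satisfy $U'\cap Y=J_1$, and $U'$ determines $X=U'+J_2$. Therefore
\[
a(J_1)\geq q^{k-j}|\mathcal X|\geq q^{k+y-2j-1}\,\frac{[n-k-y+j+1]}{[k-j]}\,a(J_2)=\frac{b_j}{b_{j+1}}\,a(J_2).\qedhere
\]
\end{proof}

For a $t$-space $T\subseteq Y$, Lemma \ref{segre} gives
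\begin{equation}\label{sums}
d(T)=\sum_{J}b_{\dim J}f(J),\qquad N=\sum_Jb_{\dim J},
\end{equation}
where $J$ runs over the subspaces of dimension at most $k$ with $T\subseteq J\subseteq Y$.

\begin{lemma}\label{degree}
If $Y$ is a $(t+i)$-space with $0\leq i\leq s$, then $d(Y)\leq\rho_id$.
\end{lemma}
\begin{proof}
For a $t$-space $T\subseteq Y$, Lemma \ref{mono} and \eqref{sums} give $d\geq d(T)\geq Nf(Y)=d(Y)/\rho_i$.
\end{proof}

The following two examples are the traces on $\Delta$ of the classical ones. The subspaces that define them need not belong to $\Delta$.

\begin{example}\label{exH}
Let $T$ be a $t$-space in a $(k+1)$-space $Y$. Let $\cH(T,Y)$ consist of the elements of $\Delta_k$ that contain $T$ and $(t+1)$-meet $Y$, together with the elements of $\Delta_k$ that lie in $Y$.
\end{example}

\begin{lemma}\label{lemH}
The set $\cH(T,Y)$ is $t$-intersecting and $|\cH(T,Y)|\leq h_1d/N$, where
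\[
h_1=N-q^{s(s+1)}\qbin{n-k-1}{s}+q^{s+1}[t]
\]
is its size in $V(n,q)$.
\end{lemma}
\begin{proof}
A hyperplane of $Y$ $t$-meets every subspace of $Y$ of dimension at least $t+1$, so the set is $t$-intersecting. Let $P$ be the number of its elements through $T$, so that $d(T)=a(T)+P$. By Lemma \ref{mono} and \eqref{sums}, we have $P\leq(N-b_t)a(T)/b_t$. Hence, $P\leq(N-b_t)d(T)/N$. The other elements are among the $[k+1]-[s+1]=q^{s+1}[t]$ hyperplanes of $Y$ that do not contain $T$. The bound follows since $d\geq N$. In $V(n,q)$, all these estimates are equalities.
\end{proof}

\begin{example}\label{exA}
Let $\Gamma$ be a $(t+2)$-space. Let $\cA(\Gamma)$ consist of the elements of $\Delta_k$ that $(t+1)$-meet $\Gamma$.
\end{example}

\begin{lemma}\label{lemA}
The set $\cA(\Gamma)$ is $t$-intersecting and $|\cA(\Gamma)|\leq h_2d/N$, where
\[
h_2=[t+2]\,q^{s-1}\qbin{n-t-2}{s-1}+\qbin{n-t-2}{s-2}
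\]
is its size in $V(n,q)$.
\end{lemma}
\begin{proof}
The first claim holds because two hyperplanes of $\Gamma$ $t$-meet. Apply Lemma \ref{mono} with $Y=\Gamma$, and let $f_e$ be the average of $f(J)$ over the $(t+e)$-spaces $J\subseteq\Gamma$. Then $f_0\geq f_1\geq f_2$. Put $\delta=b_{t+2}(f_1-f_2)\geq0$. As $h_2=[t+2]b_{t+1}+b_{t+2}$, we have
\[
|\cA(\Gamma)|=[t+2]b_{t+1}f_1+b_{t+2}f_2=h_2f_1-\delta.
\]
Averaging \eqref{sums} over the $t$-spaces of $\Gamma$ gives
\[
d\geq b_tf_0+[2]b_{t+1}f_1+b_{t+2}f_2\geq Nf_1-\delta.
\]
Since $h_2\leq N$ by Theorem \ref{FW}, we find that $h_2d/N\geq h_2f_1-\delta$.
\end{proof}

\section{Classification results}\label{secclass}

Let $\cS\subseteq\Delta_k$ be $t$-intersecting. We call $\cS$ \emph{standard} if it is contained in a $t$-pencil, in some $\cH(T,Y)$ or in some $\cA(\Gamma)$. Our estimates are expressed in the following numbers:
\begin{gather*}
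w_i=\qbin{t+i}{i}[i+1]^i,\qquad c_i=w_i\rho_i,\qquad C=\sum_{i=2}^{s-1}c_i,\qquad \theta_i=\qbin{t+i}{i}[s]^i\rho_i,\\
M=\max\{[s+1],[t+2]\},\qquad\beta=M\rho_1,\qquad\varepsilon=\beta\,(q^{-1}+q^{-t-r}),\qquad\eta=\frac{\max\{h_1,h_2\}}{N}.
\end{gather*}
Note that $w_s=c_sN$.

\subsection{Sets that are not standard}

\begin{lemma}\label{branch}
Let $J$ and $G$ be subspaces that do not $t$-meet, with $t\leq\dim G\leq t+i$.
\begin{enumerate}
\item There are at most $[i+1]$ subspaces of dimension $\dim J+1$ through $J$, such that every subspace through $J$ that $t$-meets $G$ contains one of them.
\item Let $\sigma$ be a subspace with $J\subseteq\sigma$ and $G\not\subseteq\sigma$. If only subspaces of $\sigma$ are considered, then $[i+1]$ can be replaced by $[i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $(t-1)$-space $Q$ with $J\cap G\subseteq Q\subseteq G$, and a complement $G'$ of $Q$ in $G$. Then $G'\cap J=0$ and $\dim G'\leq i+1$. Every subspace that $t$-meets $G$ contains a $1$-space $P$ of $G'$. So the spaces $J+P$ prove the first part.

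For the second part, note that $G$ is not the union of its proper subspaces $Q$ and $G\cap\sigma$. Hence, we can choose $G'\not\subseteq\sigma$. Then only the $1$-spaces of $G'\cap\sigma$ are needed, and $\dim(G'\cap\sigma)\leq i$.
\end{proof}

\begin{lemma}\label{peel}
There are sets $\cW_2,\dots,\cW_s$ and $\cG$ of subspaces with the following properties.
\begin{enumerate}
\item Every element of $\cS$ contains an element of one of these sets, and $\cW_s\subseteq\cS$.
\item The set $\cW_i$ consists of at most $w_i$ $(t+i)$-spaces. For $0\leq e\leq i$, every $(t+e)$-space lies in at most $[i+1]^{i-e}$ of them.
\item The set $\cG$ is $t$-intersecting, and its elements have dimension $t$ or $t+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\cG=\cS$, and do the following for $i=s,s-1,\dots,2$. As long as an element of $\cG$ has a proper subspace that $t$-meets all elements of $\cG$, replace the element by that subspace. When this is no longer possible, remove the $(t+i)$-spaces from $\cG$ and let them form $\cW_i$. During step $i$, the set $\cG$ is $t$-intersecting and its elements have dimension between $t$ and $t+i$. This gives (1) and (3).

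Consider $\cG$ just before $\cW_i$ is removed. Let $J$ be a $(t+e)$-space with $e<i$ that lies in an element of $\cW_i$. Then some $G\in\cG$ does not $t$-meet $J$, whereas all elements of $\cW_i$ $t$-meet $G$. So the second statement in (2) follows from Lemma \ref{branch}(1), by downward induction on $e$. Finally, every element of $\cW_i$ contains one of the $\qbin{t+i}{i}$ $t$-spaces of a fixed element of $\cW_i$. Hence, $|\cW_i|\leq w_i$.
\end{proof}

From now on, we write $\cW=\cW_s$.

\begin{lemma}\label{structure}
If $\cS$ is not standard, then $|\cS|\leq|\cW|+(\varepsilon+C)d$.
\end{lemma}
\begin{proof}
By Lemma \ref{degree}, at most $c_id$ elements of $\cS$ contain an element of $\cW_i$. So it suffices to show that the set $\cS'$ of those elements of $\cS$ that contain an element of $\cG$ has size at most $\varepsilon d$. We may assume that $\cG\neq\emptyset$.

Call a subspace a \emph{cover} if it $t$-meets all elements of $\cS$. We claim that there is a set $\cJ$ of at most $M$ $(t+1)$-spaces, of which at most $[s]$ are covers, such that every element of $\cS'$ contains an element of $\cJ$. By Lemma \ref{peel}(3) and \cite[Section 9.3]{BCN}, there are two cases.
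\begin{itemize}
\item \emph{The elements of $\cG$ are $(t+1)$-spaces in a $(t+2)$-space $\Gamma$.} Let $\cJ$ be the set of the $[t+2]$ hyperplanes of $\Gamma$. Since $\cS\not\subseteq\cA(\Gamma)$, some $U\in\cS$ has $\dim(U\cap\Gamma)\leq t$. At most $[2]\leq[s]$ elements of $\cJ$ $t$-meet $U$.

\item \emph{The elements of $\cG$ contain a common $t$-space $T$.} Some $U_1\in\cS$ does not contain $T$. Let $\cJ$ be the set of at most $[s+1]$ spaces given by Lemma \ref{branch}(1) for $T$ and $U_1$. Suppose that some $J\in\cJ$ is a cover. If $U\in\cS$ does not contain $T$, then $J=T+(J\cap U)$. Hence, $J\subseteq T+U$ and $\dim(T+U)=k+1$. These spaces $T+U$ are not all equal, since otherwise $\cS\subseteq\cH(T,T+U_1)$. So all covers in $\cJ$ contain $T$ and lie in the intersection of two distinct $(k+1)$-spaces. There are at most $[s]$ of them.
\end{itemize}
This proves the claim. A cover in $\cJ$ lies in at most $\rho_1d$ elements of $\cS$. By Lemmas \ref{branch}(1) and \ref{degree}, any other element of $\cJ$ lies in at most $[s+1]\rho_2d\leq x\rho_1d$ elements of $\cS$, where $x=\lambda q^{-t-r}\leq1$. Since $[s]\leq M/q$, we obtain
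\[
|\cS'|\leq\Big(x+\frac{1-x}{q}\Big)M\rho_1d=\varepsilon d.\qedhere
\]
\end{proof}

\subsection{A distinguished block}

Let $m$ be the largest number of blocks through a $t$-space. For a block $\sigma$, we write $\cS_\sigma$ and $\cW_\sigma$ for the sets of elements of $\cS$ and $\cW$ that lie in $\sigma$.

\begin{lemma}\label{mult}
We have
\[
\frac Nd\leq\frac{1+(m-1)q^{-s}}{m}.
\]
In particular, $N/d\leq(1+q^{-s})/2$ if $m\geq2$. If $m=1$, then $d=N$ and all elements of $\cS$ lie in one block.
\end{lemma}
\begin{proof}
Let $T$ be a $t$-space in $m$ blocks. Each of these blocks contains $N$ $k$-spaces through $T$, and two of them share at most $\qbin{n-1-t}{s}\leq q^{-s}N$ of these. By the Cauchy-Schwarz inequality,
\[
d(T)\geq\frac{(mN)^2}{mN+m(m-1)q^{-s}N}.
\]
If $m=1$, then $k$-spaces of $\Delta$ with a common $t$-space lie in the same block, which gives the last statement.
\end{proof}

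The next lemma is the main new step. It finds one block outside which the better bound of Lemma \ref{branch}(2) is always available.

\begin{lemma}\label{special}
Let $\cS\neq\emptyset$. There are a block $\sigma_0$, an integer $i$ with $0\leq i\leq s$, and a $(t+i)$-space $J\subseteq\sigma_0$, such that
\begin{enumerate}
\item every element of $\cS\setminus\cS_{\sigma_0}$ $t$-meets $J$;
\item $|\cS\setminus\cS_{\sigma_0}|\leq(m-1)\theta_iN$;
\item $|\cW\setminus\cW_{\sigma_0}|\leq\min\{q^{i-s},mq^{-s}\}\,w_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(\sigma,K)$ \emph{special} if $\sigma$ is a block, $K\subseteq\sigma$, $t\leq\dim K\leq k$, and every element of $\cS\setminus\cS_\sigma$ $t$-meets $K$. An element of $\cS$ and a block through it form a special pair. Choose a special pair $(\sigma_0,J)$ with $\dim J=t+i$ minimal. Then (1) holds.

Let $\sigma$ be any block, and let $K\subseteq\sigma$ with $t\leq\dim K<t+i$. By minimality, $(\sigma,K)$ is not special. So there is a $G\in\cS$ with $G\not\subseteq\sigma$ that does not $t$-meet $K$. By Lemma \ref{branch}(2), the elements of $\cS_\sigma$ through $K$ all contain one of at most $[s]$ subspaces of $\sigma$ of dimension $\dim K+1$. We apply this $i$ times, starting from a $t$-space $T\subseteq\sigma$. It follows that the elements of $\cS_\sigma$ through $T$ all contain one of at most $[s]^i$ $(t+i)$-spaces of $\sigma$.

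Every $U\in\cS\setminus\cS_{\sigma_0}$ contains one of the $\qbin{t+i}{i}$ $t$-spaces $T$ of $J$. It lies in one of the at most $m-1$ blocks through $T$ that differ from $\sigma_0$. Hence, there is a list of at most
\[
(m-1)\qbin{t+i}{i}[s]^i
\]
pairs $(\sigma,K)$ with $\dim K=t+i$, such that every $U\in\cS\setminus\cS_{\sigma_0}$ satisfies $K\subseteq U\subseteq\sigma$ for one of them. There are $\rho_iN$ $k$-spaces between $K$ and $\sigma$, which gives (2).

For (3), we use Lemma \ref{peel}(2) and the inequality $\qbin{t+i}{i}\leq q^{i-s}\qbin ks$. Counting the elements of $\cW$ through the $t$-spaces of $J$ gives the bound $\qbin{t+i}{i}[s+1]^s\leq q^{i-s}w_s$. Counting them through the spaces $K$ in the list gives the bound
\[
(m-1)\qbin{t+i}{i}[s]^i[s+1]^{s-i}\leq mq^{-s}w_s,
\]
since $[s]\leq[s+1]/q$.
\end{proof}

\subsection{The Hilton-Milner result}

\begin{proof}[Proof of Theorem \ref{mainHM}]
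By Lemmas \ref{lemH} and \ref{lemA}, it suffices to prove that $|\cS|<\eta d$ if $\cS$ is not standard. For $r\geq2$, Lemma \ref{structure} and Lemma \ref{appHM}(1) give
\[
|\cS|\leq(\varepsilon+C+c_s)d<\eta d.
\]
Now let $r=1$ and $q\geq8$. If $m=1$, then the claim follows from Lemma \ref{mult} and Theorem \ref{LLWW}. So let $m\geq2$, and take $\sigma_0$ from Lemma \ref{special}. By Lemma \ref{special}(3) and Lemma \ref{mult},
\[
\frac{|\cW\setminus\cW_{\sigma_0}|}{d}\leq c_s\min\{1,mq^{-s}\}\Big(\frac1m+q^{-s}\Big)\leq2q^{-s}c_s.
\]
If $\cW_{\sigma_0}$ is non-trivial, then $|\cW_{\sigma_0}|\leq\eta N$ by Theorem \ref{LLWW}. Otherwise, $|\cW_{\sigma_0}|\leq[s+1]^s\leq q^{-s}w_s$ by Lemma \ref{peel}(2). In both cases, Lemmas \ref{structure}, \ref{mult} and \ref{appHM}(2) give
\[
\frac{|\cS|}{d}\leq\varepsilon+C+3q^{-s}c_s+\frac{1+q^{-2}}{2}\,\eta<\eta.
\]
Finally, in $V(n,q)$ both examples are non-trivial and $d=N$, so the bound is attained.
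\end{proof}

\section{Erd\H{o}s-Ko-Rado result in a complex}\label{secEKR}

\begin{proof}[Proof of Theorem \ref{mainEKR}]
Take $n=2k$ if $q\geq3$, and $n=2k+1$ if $q=2$. Suppose that $|\cS|\geq d$ and that $\cS$ is not contained in a $t$-pencil. We have to show that $\cS$ is the exceptional set of the theorem and that $d=\qbin{2k-t}{k-t}$. This value of $d$ forces $\mu(\Delta)=2k$.

If $s=1$, then the elements of $\cS$ lie in a $(k+1)$-space \cite[Section 9.3]{BCN}. So $|\cS|\leq[k+1]\leq[n-k+1]=N\leq d$, and equality throughout gives the claim.

Let $s\geq2$. If $m=1$, then the claim follows from Lemma \ref{mult} and Theorem \ref{FW}. We now suppose that $m\geq2$, and we derive a contradiction. By Lemma \ref{appeta}, we have $\eta<1$. So $\cS$ is not standard, by Lemmas \ref{lemH} and \ref{lemA}. Hence, Lemma \ref{structure} gives
\begin{equation}\label{key}
1\leq\varepsilon+C+\frac{|\cW|}{d}.
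\end{equation}
For $q=2$, Lemma \ref{mult} gives $|\cW|/d\leq c_s(1+2^{-s})/2$, so \eqref{key} contradicts Lemma \ref{appbinary}.

So let $q\geq3$ and $n=2k$. Take $\sigma_0$, $i$ and $J$ from Lemma \ref{special}. By Theorem \ref{FW}, we have $|\cS_{\sigma_0}|\leq N$.

\medskip
\emph{Case $i=0$.} Every element of $\cS\setminus\cS_{\sigma_0}$ contains the $t$-space $J$, so
\[
d\leq|\cS|\leq N+(d(J)-N)\leq d.
\]
Therefore $d(J)=d$, and $\cS$ contains all elements of $\Delta_k$ through $J$ that do not lie in $\sigma_0$. By Lemma \ref{mult}, we have $d>N$, so there is a second block $\sigma$ through $J$.

Take $U\in\cS$ with $J\not\subseteq U$. Then $U+J\subseteq\sigma_0$. Take also a vector $z\in\sigma\setminus\sigma_0$. The space $\sigma/J$ has dimension $k+s$. In it, the image of $(U+J)\cap\sigma$ has dimension at most $k$ and does not contain the image of $z$. Hence, there is a $k$-space $U'\subseteq\sigma$ through $J$ and $z$ with $U'\cap(U+J)=J$. Then $U'\in\cS$, but $U'\cap U=J\cap U$ has dimension less than $t$. This is a contradiction.

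\medskip
\emph{Case $i\geq1$.} Put $D=d/N$. By Lemma \ref{special}(2),
\[
D\leq\frac{|\cS|}{N}\leq1+(m-1)\theta_i.
\]
Lemma \ref{mult} can be rewritten as $(m-1)(1-q^{-s}D)\leq D-1$. As $m\geq2$, these two inequalities give $1-q^{-s}D\leq\theta_i$. By Lemma \ref{appbasic}, we have $\theta_i<1$, so
\[
\frac Nd\leq\frac{q^{-s}}{1-\theta_i}.
\]
By Lemma \ref{special}(3), we have $|\cW|\leq N+q^{i-s}w_s$. Hence, \eqref{key} yields
\[
1\leq\varepsilon+C+\frac{(1+q^{i-s}c_s)\,q^{-s}}{1-\theta_i},
\]
which contradicts Lemma \ref{appEKR}.
\end{proof}

\begin{remark}
For $q=2$ and $n=2k$, the numbers $\theta_i$ can exceed $1$, so the argument above does not apply. We expect that Theorem \ref{mainEKR} also holds in this case.
\end{remark}

\appendix
\section{Appendix}

Throughout, $s\geq2$ and $t\geq1$. We use the elementary bounds
\[
q^{b(a-b)}\leq\qbin ab\leq\lambda^{\min\{b,a-b\}}q^{b(a-b)}.
\]

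\begin{lemma}\label{appbasic}
For $1\leq i\leq s$, we have
\begin{align}
c_i&\leq\qbin si\Big(\frac{[i+1]}{q^{2s-i+r}}\Big)^i\leq\lambda^{i+\min\{i,s-i\}}q^{-i(s-i+r)},\label{ci}\\
\theta_i&\leq\qbin si\Big(\frac{[s]}{q^{2s-i+r}}\Big)^i\leq\Big(\frac{q}{(q-1)^2}\Big)^i.\label{thetai}
\end{align}
Moreover, $\beta<\lambda q^{-\min\{t,s-1\}-r}$ and $C\leq\lambda^{s+1}q^{1-s-2r}$. If $\lambda^2\leq q^r$, then also $C\leq\lambda^5q^{1-s-2r}$.
\end{lemma}
\begin{proof}
Since $n-2t=2s+r$, we have
\begin{equation}\label{prod}
\qbin{t+i}{i}\rho_i=\qbin si\prod_{a=0}^{i-1}\frac{q^{t+i-a}-1}{q^{n-t-a}-1}\leq\qbin si q^{-i(2s-i+r)}.
\end{equation}
This gives \eqref{ci} and \eqref{thetai}. The bound on $\beta$ follows from $M\leq\lambda q^{\max\{s,t+1\}}$ and $\rho_1<q^{-t-s-r}$.

For $2\leq i\leq s-1$, we have $i(s-i)\geq2s-2-i$, as the difference is $(i-2)(s-1-i)$. Hence, $\sum_{i=2}^{s-1}q^{-i(s-i)}\leq\lambda q^{1-s}$. The remaining factor $\lambda^{i+\min\{i,s-i\}}q^{-ir}$ in \eqref{ci} is at most $\lambda^sq^{-2r}$. If $\lambda^2\leq q^r$, it is also at most $(\lambda^2q^{-r})^i\leq\lambda^4q^{-2r}$.
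\end{proof}

\begin{lemma}\label{appeta}
Put $p=\lambda q^{1-s-r}$. Then
\[
\eta\geq\beta\,(1-\lambda q^{-2-r})\qquad\text{and}\qquad\beta\geq p\,(1-q^{-2})(1-q^{-3}).
\]
If $q\geq3$ or $r\geq1$, then $\eta<1$.
\end{lemma}
\begin{proof}
Count the $k$-spaces of $V(n,q)$ that meet $Y$ in exactly a $(t+1)$-space through $T$, and those that meet $\Gamma$ in exactly a $(t+1)$-space. This gives
\[
h_1/N\geq[s+1](\rho_1-[s]\rho_2),\qquad h_2/N\geq[t+2](\rho_1-\rho_2).
\]
As $[s]\rho_2\leq\lambda q^{-2-r}\rho_1$, the first inequality follows. The second one follows from $M\geq\lambda q^{t+1}(1-q^{-s-1})$ and $\rho_1\geq q^{-t-s-r}(1-q^{-s})$.

Finally, $h_2/N\leq\beta$ and $h_1/N\leq\beta+[k+1]\rho_s\leq\beta+\lambda q^{-k}\leq\beta+\frac14$. If $q\geq3$ or $r\geq1$, then $\beta<\lambda q^{-1-r}\leq\frac12$.
\end{proof}

\begin{lemma}\label{appHM}
\begin{enumerate}
\item If $q\geq4$ and $r\geq2$, or $q\geq3$ and $r\geq3$, or $r\geq7$, then $\varepsilon+C+c_s<\eta$.
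\item If $q\geq8$ and $r=1$, then $\varepsilon+C+3q^{-s}c_s<\frac12(1-q^{-2})\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In all cases $\lambda^2\leq q^r$. So Lemma \ref{appbasic} gives $C\leq p\lambda^4q^{-r}$ and $c_s\leq p(\lambda q^{1-r})^{s-1}$. We divide by $\beta$ and use Lemma \ref{appeta}. For (1), it suffices that
\[
q^{-1}+q^{-1-r}+\lambda q^{-2-r}+\frac{\lambda^4q^{-r}+\lambda q^{1-r}}{(1-q^{-2})(1-q^{-3})}<1.
\]
The left side decreases in $q$ and in $r$, and it is less than $0.85$ for $(q,r)=(4,2),(3,3),(2,7)$.

For (2), we have $q^{-s}c_s\leq p\lambda q^{-2}$, so it suffices that
\[
q^{-1}+q^{-2}+\frac{\lambda^4q^{-1}+3\lambda q^{-2}}{(1-q^{-2})(1-q^{-3})}<\frac12(1-q^{-2})(1-\lambda q^{-3}).
\]
For $q=8$, the left side is less than $0.42$ and the right side exceeds $0.49$. The left side decreases in $q$ and the right side increases.
\end{proof}

\begin{lemma}\label{appEKR}
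If $q\geq3$, $r=0$ and $1\leq i\leq s$, then $\varepsilon+C+E_i<1$, where
\[
E_i=\frac{(1+q^{i-s}c_s)\,q^{-s}}{1-\theta_i}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{appbasic}, we have
\[
\varepsilon<\frac{2}{q(q-1)},\qquad C\leq\frac{\lambda q}{(q-1)^s},\qquad E_i\leq\frac{q^{-s}+(q-1)^{-s}}{1-\theta_i}.
\]
Also, $C=0$ if $s=2$. For $q=3$ and $s\leq3$, we use the first bounds in \eqref{ci} and \eqref{thetai} instead.
\begin{itemize}
\item $q\geq4$. Then $\varepsilon<\frac16$, $C\leq\frac{16}{81}$ and $\theta_i\leq\frac49$. So $E_i\leq\frac5{16}$, and the sum is less than $0.68$.
\item $q=3$, $s\geq4$. Then $\varepsilon<\frac13$, $C\leq\frac9{32}$ and $\theta_i\leq\frac34$. So $E_i<0.3$, and the sum is less than $0.92$.
\item $q=3$, $s=3$. Then $C=c_2\leq13(\frac{13}{81})^2<0.34$ and $c_3\leq(\frac{40}{27})^3<3.26$. Moreover, $\theta_1\leq\frac{169}{243}<0.7$, $\theta_2\leq13(\frac{13}{81})^2<0.34$ and $\theta_3\leq(\frac{13}{27})^3<0.12$. So $E_i<0.18$ for $i=1,2,3$, and the sum is less than $0.86$.
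\item $q=3$, $s=2$. Then $c_2\leq\frac{169}{81}$, $\theta_1\leq\frac{16}{27}$ and $\theta_2\leq\frac{16}{81}$. So $E_i<0.47$ for $i=1,2$, and the sum is less than $0.81$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{appbinary}
If $q=2$ and $r=1$, then $\varepsilon+C+\frac12(1+2^{-s})c_s<1$.
\end{lemma}
\begin{proof}
By \eqref{ci}, we have $c_s\leq(1-2^{-s-1})^s\leq(1+2^{-s})^{-1}$, so the last term is at most $\frac12$. By Lemma \ref{appbasic}, we have $\varepsilon<\frac38$. This settles $s=2$, where $C=0$.

Let $s\geq3$. We show that $C<0.335$, using \eqref{ci}. For $s=3$, we have $C\leq7(\frac7{32})^2<0.335$. For $s=4$, we have $C\leq35(\frac7{128})^2+15(\frac{15}{64})^3<0.3$. For $s\geq5$, we have $c_i\leq2^{-l(s-l-1)}$ with $l=\min\{i,s-i\}$. Hence, $C\leq2^{2-s}+(s-3)4^{3-s}\leq\frac14$.

If $t\geq2$, then $\varepsilon<\frac14\cdot\frac58$, and the sum is less than $0.157+0.335+0.5<1$.

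If $t=1$, then $n-i\geq6$ for all $i\leq s$. For $i\geq2$, consider the factors with $a=i-1$ and $a=i-2$ in \eqref{prod}. They show that the bound in \eqref{prod}, and hence the bounds in \eqref{ci}, can be multiplied by
\[
\frac{(1-2^{-2})(1-2^{-3})}{(1-2^{-6})(1-2^{-7})}<0.7.
\]
So the sum is less than $0.375+0.7\,(0.335+0.5)<1$.
\end{proof}

\end{document}
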